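# A short proof of the comparison theorem for non-normal Cartan–Eilenberg spectral sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma\to\Sigma$ be a surjection of Hopf algebras with $\Gamma$ injective over $\Sigma$, and let $\Phi=\Gamma\,\square_\Sigma k$. Belmont proved that three spectral sequences converging to $\operatorname{Ext}_\Gamma(k,N)$ agree from the $E_1$ page on: a Cartan–Eilenberg spectral sequence, the $\Phi$-based Adams spectral sequence in stable comodules, and the spectral sequence of Adams' filtration on the cobar complex. We give a shorter proof. Iterating one explicit chain map identifies the $s$-th stage of Adams' filtration, up to quasi-isomorphism, with the cobar complex of $\overline\Phi^{\otimes s}\otimes N$.

## 1. Introduction

The spectral sequence of a group extension can be built from a double complex or by filtering the standard cochain complex. Hochschild and Serre [HS, Ch. II] already compared two such filtrations. For a normal extension of Hopf algebras, the double complex gives the Cartan–Eilenberg spectral sequence, and the filtration is due to Adams [A, §2.3]. Ravenel [R, A1.3.16] proves that the two agree, by an argument credited to Ossa. Davis and Mahowald [DM], and later Bruner and Rognes [BR], constructed spectral sequences of Cartan–Eilenberg type without normality. Belmont [B] extended the comparison to that setting.

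Let $k$ be a commutative ring. As usual, Hopf algebras are taken to be flat over $k$, so that their comodules form abelian categories. Let $\pi:\Gamma\to\Sigma$ be a surjection of Hopf algebras. As in [B, §3.1], assume that $\Gamma$ is injective as a right $\Sigma$-comodule. Put
$$G=\ker\pi,\qquad \Phi=\Gamma\,\square_\Sigma k\subset\Gamma,\qquad \overline\Phi=\Phi/k.$$
Then $\Phi$ is a left $\Gamma$-comodule algebra, but it need not be a coalgebra. A left $\Gamma$-comodule $N$ gives rise to three spectral sequences.

1. The Cartan–Eilenberg spectral sequence of [B], built from the cosimplicial resolution $\Phi^{\otimes\bullet+1}\otimes N$.
2. The $\Phi$-based Adams spectral sequence for $N$ in the stable category of $\Gamma$-comodules, studied by Margolis [Mar] and Palmieri [P].
3. The spectral sequence obtained by filtering the cobar complex of $N$ by the number of letters lying in $G$.

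**Theorem 1.1** (Belmont [B, Theorem 1.1]). *The spectral sequences (1), (2) and (3) are isomorphic from $E_1$ on, and*
$$E_1^{s,t}\cong\operatorname{Ext}^t_\Sigma(k,\overline\Phi^{\otimes s}\otimes N).$$

As in [B], we compare (1) with (2) for more general comodule algebras $\Phi$. We also compare (1) with (3) by a filtered chain map, with a right comodule $M$ allowed in place of $k$.

The main work is the comparison with (3). The only earlier proof we know in the non-normal case is Belmont's adaptation of Ossa's argument. It uses formulas for the iterated shear isomorphism and its inverse, an identification of the normalized resolution with iterated cotensor products, an auxiliary filtration with a contracting homotopy, and a separate change-of-rings argument in filtration zero.

We replace these steps by the study of one map of cobar complexes,
$$j:C^t_\Gamma(M,\overline\Phi\otimes X)\longrightarrow C^{t+1}_\Gamma(M,X),$$
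which appends a letter from $G$. A single identity shows that $j$, and the comparison map built from its powers, are chain maps. Cutting each word at its last letter from $G$ shows that $j$ is a quasi-isomorphism from filtration $s$ to filtration $s+1$. The theorem follows by iteration.

Several ingredients have precedents. On associated graded complexes, $j$ is essentially the map in Ossa's argument ([R, A1.3.16], [B, Lemma 5.8]). The form of the comparison map, a counit followed by concatenation, also comes from those sources. The simplification comes from lifting Ossa's map to the full cobar complexes, where it can be iterated directly. Our description of the associated graded is dual to one used for algebra extensions by Kaygun [K, §2] and by Cibils, Lanzilotta, Marcos and Solotar [CLMS, §5]. The proof assumes no result of these papers and uses only textbook homological algebra.

**Outline.** Section 2 shows that the injectivity hypothesis cannot be omitted. Section 3 sets up (1), Section 4 compares it with (2), and Section 5 compares it with (3). The appendix proves the one exactness statement needed in Section 5.

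## 2. Example: failure without injectivity

The injectivity hypothesis is automatic for connected graded Hopf algebras over a field [MM, Theorem 4.7], so it holds for quotients of the dual Steenrod algebra. In general it cannot be dropped.

Take $k=N=\mathbb C$. Let $\Gamma$ be the coordinate ring of $SL_2$, and let $\Sigma=k[x]$ be that of the upper unitriangular subgroup. Every $\Gamma$-comodule is semisimple, so (1) and (2) have $E_1^{0,1}=\operatorname{Ext}^1_\Gamma(k,\Phi)=0$. In (3), the primitive element $x$ gives a nonzero class in $E_1^{0,1}=\operatorname{Ext}^1_\Sigma(k,k)$.

## 3. The Cartan–Eilenberg spectral sequence

### 3.1. Notation and preliminaries

The letter $M$ denotes a right $\Gamma$-comodule, and $N,X$ denote left $\Gamma$-comodules. We write $\sum a'\otimes a''$ for coproducts and coactions, $\varepsilon$ for the counit, and $c$ for the antipode. In the graded case, the Koszul sign is understood whenever two symbols are transposed.

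Tensor products of left $\Gamma$-comodules carry the diagonal coaction $x\otimes y\mapsto\sum x'y'\otimes x''\otimes y''$. The exception is an *extended* comodule $\Gamma\otimes V$ or $V\otimes\Gamma$, where $V$ is a $k$-module and the coaction is the coproduct of $\Gamma$.

The cobar complex $C_\Gamma(M,X)$ has terms $C^t_\Gamma(M,X)=M\otimes\Gamma^{\otimes t}\otimes X$ and differential
$$
\begin{aligned}
d\big(m[a_1|\cdots|a_t]x\big)={}&\sum m'[m''|a_1|\cdots|a_t]x+\sum_{i=1}^t(-1)^i\sum m[a_1|\cdots|a_i'|a_i''|\cdots|a_t]x\\
&+(-1)^{t+1}\sum m[a_1|\cdots|a_t|x']x''.
\end{aligned}
$$
Its cohomology is denoted $\operatorname{Cotor}_\Gamma(M,X)$. The complex $C_\Gamma(\Gamma,X)$ is a natural resolution of $X$ by extended comodules, and $\operatorname{Ext}^i_\Gamma(k,\Gamma\otimes V)=\operatorname{Ext}^i_k(k,V)=0$ for $i>0$. Hence $C_\Gamma(k,X)$ computes $\operatorname{Ext}_\Gamma(k,X)$. After totalization, it also computes hyper-Ext when $X$ is a bounded below complex.

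Chain maps may raise degree, and they always commute with the differentials without a sign. We use the following standard fact twice; see [W, 2.7.3].

**Fact 3.1.** *Let $B$ be a first quadrant double complex, and let $f:A\to\operatorname{Tot}B$ be a chain map with $f(A^t)\subset B^{t,0}$. If every sequence $0\to A^t\to B^{t,0}\to B^{t,1}\to\cdots$ is exact, then $f$ is a quasi-isomorphism.*

### 3.2. Background: the double complex

Here and in Section 4, $\Phi$ may be any flat left $\Gamma$-comodule algebra whose unit $k\to\Phi$ splits $k$-linearly. Over a field, this allows every nonzero comodule algebra. It includes $\Gamma\,\square_\Sigma k$, whose unit is split by $\varepsilon$ and which is a $k$-module summand of $\Gamma$ (see the appendix).

For each $X$ there is a $k$-split exact sequence of comodules
$$0\to X\xrightarrow{\ \eta\ }\Phi\otimes X\xrightarrow{\ p\ }\overline\Phi\otimes X\to0.$$
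Put $N_s=\overline\Phi^{\otimes s}\otimes N$. Splicing these sequences for $X=N_0,N_1,\dots$ gives a complex $R$ with $R^s=\Phi\otimes N_s$ and differential $\eta p$. For every $s$, the sequence
$$0\to N_s\xrightarrow{\ \eta\ }R^s\to R^{s+1}\to\cdots\tag{3.1}$$
is exact and $k$-split.

**Definition 3.2.** Let $T$ be the complex with
$$T^n=\bigoplus_{s+t=n}C^t_\Gamma(M,R^s),\qquad D=d+(-1)^t\eta p.$$
The *Cartan–Eilenberg spectral sequence* is that of the filtration of $T$ by the subcomplexes $T_{\ge s}$ spanned by the summands involving $R^s,R^{s+1},\dots$.

**Remark 3.3.** Belmont's definition [B, §3.3] uses the double complex $I\,\square_\Gamma\,\mathcal N(\Phi^{\otimes\bullet+1}\otimes N)$. Here the cofaces insert $1$, the symbol $\mathcal N$ denotes normalization, and $I$ is the normalized or unnormalized complex of $M\otimes\Gamma^{\otimes\bullet+1}$ with the diagonal coaction. Two standard facts show that this gives the same spectral sequence from $E_1$ on.

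First, the normalized complex of a cosimplicial object is isomorphic to its quotient by the images of the cofaces $d^i$ with $i\ge1$ (dual to [GJ, III.2.1]). For $\Phi^{\otimes\bullet+1}\otimes N$ this quotient is $R$.

Second, any two $k$-split resolutions of $M$ by retracts of extended comodules are chain homotopy equivalent (dual to [Mac, IX.4]). One such resolution is $C_\Gamma(M,\Gamma)$. Another is $I$: the counit contracts it, and a diagonal comodule $Y\otimes\Gamma$ is isomorphic to an extended one by $y\otimes a\mapsto\sum y'\otimes y''a$, with inverse $y\otimes a\mapsto\sum y'\otimes c(y'')a$. A homotopy equivalence between them induces a map of double complexes $I\,\square_\Gamma R\to C_\Gamma(M,R)$ that is a homotopy equivalence for each fixed $s$.

## 4. The Margolis–Palmieri Adams spectral sequence

### 4.1. Background: the Adams tower

Let $\operatorname{Stable}(\Gamma)$ be the homotopy category of complexes of injective $\Gamma$-comodules. Injective resolution embeds the bounded below derived category of comodules in it as a full triangulated subcategory [W, 10.4.8]. Everything below takes place in this subcategory.

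The $\Phi$-based Adams tower of $N$ consists of $X_0\cong N$ and exact triangles
$$X_{s+1}\to X_s\xrightarrow{\ \eta\ }\Phi\otimes X_s\to X_{s+1}[1].$$
By induction on $s$, this description determines the tower and its triangles up to isomorphism. Applying $\operatorname{Hom}(k,-[*])$ gives the exact couple of spectral sequence (2).

### 4.2. Comparison with the Cartan–Eilenberg spectral sequence

**Theorem 4.1.** *For $M=k$, the exact couple of the filtration $T_{\ge s}$ is isomorphic to that of the $\Phi$-based Adams tower.*

*Proof.* Let $X_s\subset R$ be the subcomplex of terms in degrees $\ge s$. By (3.1), $\eta:N_s[-s]\to X_s$ is a quasi-isomorphism. Its composite with the projection
$$X_s\to X_s/X_{s+1}=(\Phi\otimes N_s)[-s]$$
is the unit map of $N_s[-s]$. The projection is therefore isomorphic to the unit map of $X_s$. So the short exact sequences $0\to X_{s+1}\to X_s\to X_s/X_{s+1}\to0$ give the Adams tower.

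The functor $\operatorname{Tot}C_\Gamma(k,-)$ computes $\operatorname{Hom}(k,-[*])$, and it takes these sequences to $0\to T_{\ge s+1}\to T_{\ge s}\to T_{\ge s}/T_{\ge s+1}\to0$. ∎

## 5. Cartan–Eilenberg vs. Adams' filtration

We return to $\Phi=\Gamma\,\square_\Sigma k$. Let $F^sC_\Gamma(M,X)$ be spanned by the words $m[a_1|\cdots|a_n]x$ with at least $s$ of the letters $a_i$ in $G$. These are subcomplexes because $\Delta G\subset G\otimes\Gamma+\Gamma\otimes G$. The filtration is finite in each degree. Write $\operatorname{gr}^s=F^s/F^{s+1}$. Spectral sequence (3) is the spectral sequence of this filtration for $X=N$.

**Theorem 5.1.** *There is a chain map $\theta:T\to C_\Gamma(M,N)$ that restricts to a quasi-isomorphism $T_{\ge s}\to F^sC_\Gamma(M,N)$ for every $s\ge0$. It induces an isomorphism of spectral sequences from $E_1$ on, and*
$$E_1^{s,t}\cong\operatorname{Cotor}^t_\Sigma(M,N_s).$$

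We first define the maps. An element $a\in\Phi$ satisfies $\sum a'\otimes\pi(a'')=a\otimes1$. Applying $\varepsilon\otimes1$ gives $\pi(a)=\varepsilon(a)$, so $a-\varepsilon(a)$ lies in the ideal $G$.

**Definition 5.2.** Define $k$-linear maps
$$e:\Phi\otimes X\to X,\qquad e(a\otimes x)=\varepsilon(a)x,$$
$$\iota:\overline\Phi\otimes X\to G\otimes X,\qquad \iota(\bar a\otimes x)=\sum(a-\varepsilon(a))x'\otimes x''.$$
We let $e$, $\eta$ and $p$ act on cobar complexes through the coefficients. Define
$$j:C^t_\Gamma(M,\overline\Phi\otimes X)\to C^{t+1}_\Gamma(M,X),\qquad j(w\otimes y)=w\otimes\iota(y),$$
where $w\in M\otimes\Gamma^{\otimes t}$ and $y\in\overline\Phi\otimes X$. Finally, set
$$\theta=j^se:C^t_\Gamma(M,R^s)\to C^{s+t}_\Gamma(M,N).$$

Since $j$ appends a letter from $G$, it carries $F^s$ into $F^{s+1}$. Hence $\theta(T_{\ge s})\subset F^s$. Two things remain to be checked: that $j$ and $\theta$ are chain maps (Lemma 5.3), and that $j:F^s\to F^{s+1}$ is a quasi-isomorphism (Proposition 5.5).

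**Lemma 5.3.** *On $C^t_\Gamma(M,\Phi\otimes X)$ we have*
$$de-ed=(-1)^t\,jp.\tag{5.1}$$
*Consequently $j$ and $\theta$ are chain maps.*

*Proof.* The map $e$ commutes with every term of $d$ except the last. On $w\otimes a\otimes x$, the last term contributes
$$(-1)^{t+1}\sum w\otimes\big(\varepsilon(a)x'-a'x'\varepsilon(a'')\big)\otimes x''=(-1)^t\sum w\otimes(a-\varepsilon(a))x'\otimes x''$$
to $de-ed$. This proves (5.1).

Composing (5.1) with $d$ on the left, and its degree $t+1$ instance with $d$ on the right, gives
$$djp=(-1)^{t+1}ded=jpd=jdp.$$
Since $p$ is onto, $dj=jd$.

Finally, $e\eta=1$, so on $C^t_\Gamma(M,R^s)$ we have
$$\theta D=j^sed+(-1)^tj^{s+1}p=j^s\big(ed+(-1)^tjp\big)=j^sde=d\theta.\qquad∎$$

The next lemma is the only step of the comparison that needs injectivity. Its proof is in the appendix.

**Lemma 5.4.** *For every left $\Gamma$-comodule $X$, the sequence*
$$0\to\overline\Phi\otimes X\xrightarrow{\ \iota\ }C^0_\Sigma(G,X)\to C^1_\Sigma(G,X)\to\cdots$$
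*is exact, and it remains exact after tensoring with any $k$-module.*

**Proposition 5.5.** *For every $X$ and every $s\ge0$, the maps*
$$j:\operatorname{gr}^sC_\Gamma(M,\overline\Phi\otimes X)\to\operatorname{gr}^{s+1}C_\Gamma(M,X),\qquad j:F^sC_\Gamma(M,\overline\Phi\otimes X)\to F^{s+1}C_\Gamma(M,X)$$
*are quasi-isomorphisms.*

*Proof.* The filtrations are finite in each degree, so it suffices to treat the first map.

The modules $\Sigma$ and $G$ are flat, so the associated graded of the tensor product filtration is the tensor product of the associated graded modules. That is,
$$\operatorname{gr}^sC^t_\Gamma(M,X)=W^{s,t}\otimes X,\qquad W^{s,t}=\bigoplus M\otimes L_1\otimes\cdots\otimes L_t,$$
where the sum is over sequences with $s$ of the $L_i$ equal to $G$ and the rest equal to $\Sigma$. The induced differential uses the $\Sigma$-coactions on $M$ and $X$, the coproduct on letters from $\Sigma$, and the map
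$$g\mapsto\sum\pi(g')\otimes g''+\sum g'\otimes\pi(g'')\ \in\ (\Sigma\otimes G)\oplus(G\otimes\Sigma)\tag{5.2}$$
on letters from $G$.

Cut each word of $\operatorname{gr}^{s+1}$ just before its last letter from $G$. If $t$ letters precede that letter and $u$ follow it, this gives
$$\operatorname{gr}^{s+1}C^n_\Gamma(M,X)=\bigoplus_{t+1+u=n}W^{s,t}\otimes G\otimes\Sigma^{\otimes u}\otimes X=\bigoplus_{t+1+u=n}W^{s,t}\otimes C^u_\Sigma(G,X).$$

The terms of the differential that act before the cut raise $t$ by one, as does the first term of (5.2) on the last letter from $G$. The remaining terms raise $u$ by one, and they add up to $(-1)^{t+1}$ times the differential of $C_\Sigma(G,X)$. So $\operatorname{gr}^{s+1}C_\Gamma(M,X)$ is, with a shift of one, the total complex of a double complex whose $t$-th row is $W^{s,t}\otimes C_\Sigma(G,X)$.

The map $j$ augments this row by
$$1\otimes\iota:W^{s,t}\otimes\overline\Phi\otimes X\to W^{s,t}\otimes C^0_\Sigma(G,X).$$
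The augmented rows are exact by Lemma 5.4, so Fact 3.1 applies. ∎

*Proof of Theorem 5.1.* Consider the chain maps
$$C_\Gamma(M,N_s)\xrightarrow{\ \eta\ }T_{\ge s}\xrightarrow{\ \theta\ }F^sC_\Gamma(M,N).$$
The first is a quasi-isomorphism by Fact 3.1 and the split exactness of (3.1). The composite is $j^se\eta=j^s$, which factors as
$$F^0C_\Gamma(M,N_s)\xrightarrow{\ j\ }F^1C_\Gamma(M,N_{s-1})\xrightarrow{\ j\ }\cdots\xrightarrow{\ j\ }F^sC_\Gamma(M,N).$$
This is a quasi-isomorphism by Proposition 5.5. Hence $\theta:T_{\ge s}\to F^sC_\Gamma(M,N)$ is one too. By the five lemma, $\theta$ induces an isomorphism of exact couples.

Proposition 5.5 also shows that
$$j^s:C_\Sigma(M,N_s)=\operatorname{gr}^0C_\Gamma(M,N_s)\to\operatorname{gr}^sC_\Gamma(M,N)$$
is a quasi-isomorphism of degree $s$. This gives the formula for $E_1^{s,t}$. ∎

*Proof of Theorem 1.1.* Take $M=k$ in Theorem 5.1 and combine it with Theorem 4.1. ∎

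**Remark 5.6.** One may use the normalized cobar complex in (3) instead. Since $\varepsilon(G)=0$, the codegeneracies preserve each $F^s$. Thus each $F^s$ is a cosimplicial submodule, and normalizing does not change the exact couple.

## Appendix: The shear map and the resolution of $\overline\Phi\otimes X$

*Proof of Lemma 5.4.* Tensoring the sequence for $X$ with a $k$-module $V$ gives the sequence for $V\otimes X$, with $\Gamma$ coacting trivially on $V$. So it suffices to prove exactness. Write $\rho(a)=\sum a'\otimes\pi(a'')$ and $\lambda(x)=\sum\pi(x')\otimes x''$ for the $\Sigma$-coactions on $\Gamma$ and $X$.

*Step 1: acyclicity.* For a right $\Sigma$-comodule $P$ and a left $\Sigma$-comodule $Y$, consider
$$0\to P\,\square_\Sigma Y\to C^0_\Sigma(P,Y)\to C^1_\Sigma(P,Y)\to\cdots.\tag{A.1}$$
If $P=U\otimes\Sigma$ is extended, applying $\varepsilon$ to this copy of $\Sigma$ contracts the complex. By injectivity, the monomorphism $\rho:\Gamma\to\Gamma\otimes\Sigma$ makes $\Gamma$ a retract of an extended comodule. Thus (A.1) is contractible for $P=\Sigma$ and for $P=\Gamma$.

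Take $P=\Gamma$ and $Y=k$. Contractibility shows that $\Phi$ is a $k$-module summand of $\Gamma$. After tensoring with $X$, it also shows that $\Phi\otimes X$ is the equalizer of
$$\rho\otimes1,\ v:\ \Gamma\otimes X\to\Gamma\otimes\Sigma\otimes X,\qquad v(a\otimes x)=a\otimes1\otimes x.$$

*Step 2: the standard shear isomorphism.* The map $S(a\otimes x)=\sum ax'\otimes x''$ is an automorphism of $\Gamma\otimes X$, with inverse $a\otimes x\mapsto\sum a\,c(x')\otimes x''$. The map
$$\widetilde S(a\otimes\sigma\otimes x)=\sum ax'\otimes\sigma\pi(x'')\otimes x'''$$
is an automorphism of $\Gamma\otimes\Sigma\otimes X$, being the shear for $\Gamma$ followed by the shear for $\Sigma$. Since $\Delta$ and $\pi$ are multiplicative and the coaction is coassociative,
$$(\rho\otimes1)S=\widetilde S(\rho\otimes1),\qquad(1\otimes\lambda)S=\widetilde Sv.$$
Taking equalizers, $S$ restricts to an isomorphism $\Phi\otimes X\to\Gamma\,\square_\Sigma X$.

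*Step 3: passing to the kernel.* Since $\Sigma$ is flat, the sequence of complexes
$$0\to C_\Sigma(G,X)\to C_\Sigma(\Gamma,X)\to C_\Sigma(\Sigma,X)\to0$$
is exact. By Steps 1 and 2, the last two complexes have cohomology only in degree zero, where it is $S(\Phi\otimes X)$ and $\lambda(X)$ respectively. Because $\pi(a)=\varepsilon(a)$ for $a\in\Phi$, we have $(\pi\otimes1)S=\lambda e$ on $\Phi\otimes X$. So the induced map on cohomology is identified with the surjection $e:\Phi\otimes X\to X$.

The long exact sequence now shows that $C_\Sigma(G,X)$ has cohomology only in degree zero, equal to $S(\ker e)$. Finally, $\bar a\otimes x\mapsto(a-\varepsilon(a))\otimes x$ is an isomorphism $\overline\Phi\otimes X\to\ker e$, and its composite with $S$ is $\iota$. ∎
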